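# Shear Viscosity Beyond the Postquasistatic Approximation: Exact Slow Evolution and the Delay of Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a radiating fluid sphere in General Relativity with prescribed positive shear viscosity, governed by the full Israel–Stewart transport equation and matched to a Vaidya exterior. The sphere starts in equilibrium and cools at a small rate $\varepsilon$. We prove that the exact solution exists for times of order $1/\varepsilon$, and that a postquasistatic expansion is asymptotic to it to all orders. We then follow the solution through a nondegenerate turning point, where the sequence of equilibria ends. The sphere runs away after a delay $2.338\ldots(4\gamma^2/\Omega\varepsilon)^{1/3}+O(|\ln\varepsilon|)$. Here $\gamma$ is the shear damping constant of the marginal mode and $\Omega$ is determined by the equilibria. A model based on the Schwarzschild interior solution satisfies all the hypotheses.

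## I. INTRODUCTION

A hot compact star loses its energy over many dynamical times. It is usually described by a sequence of equilibria, and a delayed collapse is expected when that sequence ends [1]. The description fails at the endpoint, where the restoring force vanishes and viscosity becomes decisive.

The postquasistatic approximation (PQSA) [2] models the first departure from equilibrium by giving certain effective variables a static radial profile. Peralta, Rosales, Rodríguez-Mueller and Barreto [3] applied it to spheres with shear viscosity and free-streaming radiation. In their numerical models the viscosity is read off afterwards from the anisotropy, and it is negative or infinite in some regions. The approximation has no error estimate. They left as a goal the same problem in the Müller–Israel–Stewart theory [4].

Analytic PQSA models have since been built [5], and the causal collapse equations are available [6]. For Israel–Stewart fluids there is now a local theory, both coupled to gravity [7] and with a vacuum boundary [8]. The spherical perfect-fluid free boundary problem was solved locally in [9]. Linear studies of viscous stars [10,11] find that Navier–Stokes viscosity leaves the threshold of instability unchanged, while slowing the unstable mode. Nonlinear stability is known for Newtonian viscous stars [12]. None of these works follows an exact radiating solution over a cooling time.

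The closest work on the endpoint is that of Pomeau, Le Berre, Chavanis and Denet [13]. They describe collapse as slow passage through a fold and formally derive a Painlevé I equation for Newtonian inviscid stars. They also recall that dissipative systems lead instead to a Riccati equation. For ordinary differential equations, the corresponding Airy delay law is classical [14]. A related slowing down has been seen in simulations near the maximum mass [15].

Here we solve the Einstein–Israel–Stewart problem with shear viscosity and radiation in the slow regime. Theorem 1 gives existence over the cooling time, with error bounds at every order. Theorem 2 establishes the Airy law for the full free boundary problem and computes its coefficient. We know of no earlier proof of either statement. We use the standard device of combining a very accurate approximate solution with a crude linear estimate (see, e.g., [16]).

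Section II contains the field equations and the matching. Section III states the theorems and constructs the approximation. Section IV passes to the exact solution. Section V gives an example, and Section VI discusses the results.

## II. FIELD EQUATIONS FOR COMOVING OBSERVERS AND MATCHING

### A. The model

We set $G=c=1$ and write
$$ds^2=-N^2dt^2+B^2dx^2+R^2d\Omega_2,\qquad 0\le x\le1,\qquad N(t,1)=1.$$
Thus $t$ is proper time at the surface. Put
$$D=N^{-1}\partial_t,\quad U=DR,\quad \Gamma=R_x/B,\quad V=U+\Gamma,\quad H=DB/B,\quad g=N_x/(NB).$$
The expansion is $\Theta=H+2U/R$ and the shear is $\Sigma=H-U/R$.

The fluid has baryon density $n$, specific entropy $s$ and a smooth equation of state $\rho(n,s,x)$. The dependence on $x$ allows for a frozen composition. Set
$$p=n\rho_n-\rho,\qquad T=\rho_s/n,\qquad K=np_n.$$
The radial and tangential pressures are $P=p+\Pi$ and $p-\Pi/2$, and $w=\rho+P$. We assume that $n,T,K,w$ are positive up to the surface, as in a liquid or self-bound star. The shear viscosity $\eta$ and the relaxation time $\tau$ are smooth positive functions of $(n,s,x)$.

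The fluid emits outgoing null radiation, of energy density $E$, at the rate $Q$. We normalize $n$ and the label $x$ so that $nR^2B=x^2$. The field equations are [6,17]
$$\Gamma^2=1+U^2-2m/R,\qquad R_x=\Gamma B,\qquad m_x=4\pi R^2B(\rho\Gamma+EV),\tag{1}$$
$$U_x/B=\Gamma H+4\pi RE,\qquad DU=\Gamma g-m/R^2-4\pi R(P+E),\tag{2}$$
$$DR=U,\qquad Dm=-4\pi R^2(PU+EV).\tag{3}$$
The conservation laws are
$$Dn=-n\Theta,\qquad nT\,Ds=-\Pi\Sigma-Q,\tag{4}$$
$$wg+P_x/B+3\Pi\Gamma/R=-Q,\tag{5}$$
$$(D+B^{-1}\partial_x)(R^2V^2E)=R^2V^2Q-8\pi R^3wVE.\tag{6}$$
The last is the radiation balance, rewritten by means of $(D+B^{-1}\partial_x)V=(g+H)V-4\pi Rw$.

The untruncated Israel–Stewart equation is
$$\tau D\Pi+\Pi=-\tfrac43\eta\Sigma-\tfrac12\tau\Pi\,D\ln\beta,\qquad \beta=\frac{3\tau}{4\eta nT}.\tag{7}$$
Let $\varsigma=\sqrt\beta\,\Pi$, and let $S=s-\varsigma^2/2$ be the nonequilibrium entropy. Then
$$D\varsigma=-\frac{\varsigma}{\tau}-\frac{\Sigma}{nT\sqrt\beta},\qquad DS=\frac{\varsigma^2}{\tau}-\frac{Q}{nT}.\tag{8}$$

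Some information about the emission must be supplied; in [3] it is the luminosity. We prescribe a smooth cooling history $S_0(\theta,x)$, independent of $\theta$ for $\theta\le0$, with $q=-\partial_\theta S_0\ge0$. We take
$$Q=nT\left(\varepsilon q/N+\varsigma^2/\tau\right)\ge0,\qquad \theta=\varepsilon t.\tag{9}$$
The sphere therefore radiates its viscous heat in addition to a slow cooling term, and $S=S_0(\varepsilon t,x)$.

The Darmois conditions for a Vaidya exterior of mass $m(t,1)$ reduce to $P(t,1)=0$ [6,18]. At the centre we require $R=m=U=\Pi=E=0$. Smoothness always refers to functions of $(t,x)$ on $0\le x\le1$, without a parity condition, since radial emission at the centre is allowed.

### B. Reduction to an evolution system

Put $r=R/x$ and $J=r^2V^2E$. The unknown is $W=(U,p,\Pi,J)$. We call it *admissible* if $U=\Pi=J=0$ at $x=0$ and $P=0$ at $x=1$.

For small $\Pi$, the variables $(p,\Pi)$ and $S_0$ determine $n$ and $\varsigma$. We obtain $R,m$ from (1), $N$ from (5), and $H$ from the first equation in (2). Using $\Theta=\Sigma+3U/R$, equations (4) and (8) become
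$$Dp=-\tilde K\Theta+f_p,\qquad D\Pi=-\tilde\mu\Sigma-\Pi/\tau+f_\Pi,$$
where $\tilde K=K+O(\Pi)$ and $\tilde\mu=4\eta/(3\tau)+O(\Pi)$. The term $f_p$ is a combination of $\Pi U/R$, $\Pi^2$ and $\varepsilon q/N$. The term $f_\Pi$ is a combination of $\Pi U/R$, $\Pi^2$ and $\varepsilon q\Pi/N$. All coefficients are smooth functions of $(p,\Pi,\theta,x)$.

Suppressing the dependence on $(\theta,\varepsilon)$, we arrive at
$$A(W)W_t+\mathcal SW=F(W),\tag{10}$$
where
$$A=\operatorname{diag}(\alpha_1,\dots,\alpha_4)=\frac1N\operatorname{diag}\Big(\frac{wR_x}{\Gamma^2},\frac{R_x}{\tilde K},\frac{R_x}{\tilde\mu},B\Big),$$
$$\mathcal SW=\Big(P_x+\frac{3\Pi}x,\;U_x+\frac{2U}x,\;U_x-\frac Ux,\;J_x+\frac{2J}x\Big),$$
$$\begin{aligned}
F_1&=-3\Pi r_x/r-BQ-wR_x\Gamma^{-2}\,[m/R^2+4\pi R(P+E)],\\
F_2&=-2Ur_x/r+4\pi RBE+R_xf_p/\tilde K,\\
F_3&=Ur_x/r+4\pi RBE+R_x(f_\Pi-\Pi/\tau)/\tilde\mu,\\
F_4&=V^2Q/n-8\pi RBwJ/V.
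\end{aligned}$$
The squared sound speed is $(\tilde K+\tilde\mu)/w$. Radial propagation is thus causal near equilibria with $K+4\eta/(3\tau)<w$.

**Lemma 1.** *An admissible $C^3$ solution of (10) solves all the Einstein equations. If it is static for $t\le0$, then $E\ge0$.*

*Proof.* We must recover (3) and $H=DB/B$. Set
$$\delta_1=R_t-NU,\qquad \delta_2=m_t+4\pi NR^2(PU+EV),\qquad \delta_3=\frac{m\delta_1/R^2-\delta_2/R}{\Gamma}.$$
From $nR^2B=x^2$, (1), (2) and (4),
$$B_t/B=NH-2\delta_1/R,\qquad \Gamma_t=N(Ug+4\pi RE)+\delta_3.$$
Differentiate the last two equations of (1) in $t$, and use (4)–(6). This gives
$$(R^2\delta_1)_x=R^2B\delta_3,\qquad (\delta_2)_x=4\pi R^2B\,[(\rho-E)\delta_3-2EV\delta_1/R].$$
This is a homogeneous linear system for $(R^2\delta_1,\delta_2)$. Its coefficients are bounded and its data at $x=0$ vanish. Hence all the $\delta_i$ vanish. The angular Einstein equation follows from the Bianchi identity, since $R_x\ne0$. Positivity follows by integrating (6) along outgoing rays. ∎

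Let $\|f\|^2=\langle f,f\rangle=\int_0^1f^2x^2dx$. Let $\mathsf H^j$ be the space of functions with $j$ derivatives of finite norm, and put
$$|f|_k=\sum_{i+j\le k}\|\partial_t^i\partial_x^jf\|.$$
We regard $|\cdot|_k$ as a norm on the time jet of $f$ at a given instant. Hardy's inequality gives $\mathsf H^2\subset C^0$, so these jets form a Banach algebra for $k\ge3$. It also shows that $f\mapsto f/x$ is bounded from $\mathsf H^{j+1}$ to $\mathsf H^j$, provided $f(0)=0$ when $j\ge1$. For $l\ge1$ the average
$$[f]_l(x)=\int_0^1y^lf(xy)\,dy$$
is bounded on $\mathsf H^j$. The map $f\mapsto x[f]_l$ inverts $\partial_x+l/x$ and gains one derivative.

**Lemma 2.** *Let $k\ge4$. Near a static solution, $A$ and $F$ are smooth maps of admissible fields in the norm $|\cdot|_k$, and also in $C^k[0,1]$. Their derivatives extend to bounded operators in the $\mathsf H^j$ norm, $j\ge0$, which depend smoothly on $W\in C^{j+2}$.*

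*Proof.* With $\hat m=m/x^3$, equations (1) read
$$r^3=3[\Gamma/n]_2,\qquad \hat m=4\pi[(\rho\Gamma+EV)/n]_2,\qquad \Gamma^2=1+U^2-2x^2\hat m/r.$$
At a static solution, their linearization in $(r,\hat m)$ is an invertible multiplication plus a compact Volterra operator. The implicit function theorem therefore determines $r$ and $\hat m$ smoothly. It then determines $R_x=\Gamma/(nr^2)$ and $xr_x=R_x-r$, which vanishes at $x=0$.

The terms $Ur_x$, $\Pi r_x$ and $\Pi U/R$ are built from products $f_1f_2/x$ with $f_1(0)=f_2(0)=0$. Write such a product as $x(f_1/x)(f_2/x)$ and differentiate once. The algebra property at order $k-1$ bounds its norm by $C|f_1|_k|f_2|_k$. In the linearization, we put $1/x$ on the background factor.

Finally, (5) and (9) form a linear equation for $N$. The only integrals in its solution that need attention are $\int_x^1f\,dy/y$ with $f(0)=0$, and $\int_x^1fP_y\,dy$. The first is controlled by Hardy's inequality. For the second, use
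$$\partial_t\int_x^1fP_y\,dy=-fP_t+\int_x^1(f_tP_y-f_yP_t)\,dy,$$
and the same identity with $\partial_t$ replaced by a variation. No derivative is lost. ∎

### C. Equilibria and their radial modes

At $\varepsilon=0$, the static solutions $(0,p,0,0)$ are the Tolman–Oppenheimer–Volkoff spheres with entropy $S_0(\theta,\cdot)$. Fix one with $\Gamma>0$. Let a prime denote $d/dR$, and set
$$\nu=\ln N,\qquad \chi=N^2/\Gamma,\qquad \operatorname{div}X=X'+2X/R,\qquad \operatorname{sh}X=X'-X/R.$$

For a perturbation $h=(U,\hat p,\Pi,0)$, define $X$, regular at the centre, by $\hat p=-KN\operatorname{div}X$. Substitution shows that the linearization of (1) is solved by
$$\delta R=NX,\qquad \delta m=-4\pi R^2p\,\delta R,\qquad \delta\Gamma=\Gamma\nu'\delta R.$$
Since $p'=-w\nu'$ and $(\ln(N/\Gamma))'=4\pi Rw/\Gamma^2$, the linearization of (10) is
$$X_t=U,\qquad \frac\tau N\Pi_t+\Pi=-\frac43\eta\operatorname{sh}U,\qquad \frac{Nw}{\Gamma^3}U_t+[\chi(\hat p+\Pi)]'+\frac{3\chi\Pi}R=vX,\tag{11}$$
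where
$$v=\frac{N^3w}{\Gamma}\Big(\nu'^2+\frac{2\nu'}R+\frac{2m}{R^3\Gamma^2}\Big).$$

With $d\mathsf v=R^2dR$, introduce the quadratic forms
$$\mathcal I(X)=\int\frac{Nw}{\Gamma^3}X^2d\mathsf v,\qquad \mathcal V(X)=\int[\chi NK(\operatorname{div}X)^2-vX^2]\,d\mathsf v,$$
$$\mathcal D(X)=\frac43\int\chi\eta(\operatorname{sh}X)^2d\mathsf v,$$
and use the same letters for the associated bilinear forms. Integration by parts in (11) gives, for every test function $Y$,
$$\mathcal I(U_t,Y)+\mathcal V(X,Y)=\int\chi\Pi\operatorname{sh}Y\,d\mathsf v.\tag{12}$$
It follows that
$$\mathcal E=\mathcal I(U)+\mathcal V(X)+\int\frac{3\chi\tau\Pi^2}{4\eta N}d\mathsf v\qquad\text{obeys}\qquad \mathcal E_t=-\frac32\int\frac{\chi\Pi^2}\eta\,d\mathsf v\le0.\tag{13}$$

The number $\omega^2=\min\mathcal V/\mathcal I$ is Chandrasekhar's lowest eigenvalue [19]. It is simple. Its eigenfunction $\varphi$ has one sign for $x>0$, and $\operatorname{div}\varphi=0$ at the surface. The damping constant
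$$\gamma=\mathcal D(\varphi)/\mathcal I(\varphi)\tag{14}$$
is *strictly positive*. Indeed, $\operatorname{sh}\varphi=0$ would force $\varphi\propto R$, which violates the surface condition.

## III. THE POSTQUASISTATIC EXPANSION AND THE AMPLITUDE EQUATION

### A. Results

Let $W_0(\theta)$ be a family of static solutions with entropy $S_0(\theta,\cdot)$ and $\Gamma>0$, continuous in $\theta$ in every $C^k$. We seek the solution of (10) that equals $W_0(0)$ for $t\le0$.

**Theorem 1.** *Suppose that $\omega^2>0$ for $0\le\theta\le\theta_1$. For small $\varepsilon$ there is a unique admissible $C^3$ solution on $t\le\theta_1/\varepsilon$. There are smooth functions $W_j(\theta,x)$, determined successively by linear radial equations, such that for every $L$*
$$\Big\|W-\sum_{j=0}^L\varepsilon^jW_j(\varepsilon t)\Big\|_{C^3([0,\theta_1/\varepsilon]\times[0,1])}\le C_L\,\varepsilon^{L+1}.$$
*In particular, $U=\varepsilon\,\partial_\theta R_0/N_0+O(\varepsilon^2)$ and $\Pi=-\frac43\eta\Sigma+O(\varepsilon^2)$.*

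**Theorem 2.** *Suppose that the family is defined on $[0,\theta_c]$, that $\omega^2>0$ for $\theta<\theta_c$, and that*
$$\lim_{\theta\uparrow\theta_c}\frac{\omega^4}{\theta_c-\theta}=\Omega\in(0,\infty).\tag{15}$$
*Then $R_0=R_c+(\theta_c-\theta)^{1/2}\xi(x)+O(\theta_c-\theta)$, where $\xi$ has one strict sign for $x>0$. Evaluate $\gamma$ at $\theta_c$, and set*
$$t_c=\theta_c/\varepsilon,\qquad t_*=\Big(\frac{4\gamma^2}{\Omega\,\varepsilon}\Big)^{1/3}.$$
*Let $-y_0=-2.338\ldots$ be the first zero of the Airy function. Fix a sufficiently small $\delta>0$. For small $\varepsilon$, the unique admissible $C^3$ solution exists up to a first time $t_\delta>t_c$ at which $R(t_\delta,1)=R_c(1)-\delta\,\xi(1)$, and*
$$\boxed{\,t_\delta=t_c+y_0t_*+O(|\ln\varepsilon|)\,}\tag{16}$$
*Uniformly in $x$, and for $y$ in compact subsets of $(-\infty,y_0)$,*
$$R(t_c+yt_*,x)=R_c(x)-(\varepsilon t_*)^{1/2}\,\frac{\mathrm{Ai}'(-y)}{\mathrm{Ai}(-y)}\,\xi(x)+O(\varepsilon^{2/3}).\tag{17}$$

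If the equilibria are contracting as they reach $\theta_c$, then $\xi>0$ and the runaway is a collapse. We show below that (15) is the condition for a nondegenerate fold.

### B. The turning point

Write $\mathcal F=F-\mathcal S$. By Lemma 2, it is a smooth map from the admissible fields in $C^{k+1}\times C^k\times C^k\times C^k$ to
$$\mathcal Z=\{f\in C^{k-1}\times C^k\times C^k\times C^{k-1}:\ f_3(0)=0\}.$$
The constructions of this section work for every $k\ge4$ and yield the same functions, which are therefore smooth.

Let $\mathcal L_\theta=-D_W\mathcal F$ at an equilibrium, with $\varepsilon=0$. In $\mathcal L_\theta h=f$, the fourth equation determines $J$, the second determines $U$, and the third determines $\Pi$. The first is then a compact perturbation of an equation for $\hat p_x$ with $\hat p(1)$ given. Thus $\mathcal L_\theta$ is Fredholm of index zero. By (11) its kernel consists of the zero-frequency modes. In particular it is invertible when $\omega^2>0$, and $W_0$ is smooth in $\theta$ there.

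At $\theta_c$ the kernel is spanned by $e=(0,-KN\operatorname{div}\varphi,0,0)$. A solution of $\mathcal L_ch=A_ce$ would have $U=-\varphi$ and $\Pi=\frac43\eta\operatorname{sh}\varphi$. Equation (12) with $Y=\varphi$ would then give $\mathcal D(\varphi)=0$, which is false. There is therefore a functional $\psi$ with $\psi\mathcal L_c=0$ and $\psi(A_ce)=1$. Moreover,
$$(h,\zeta)\longmapsto\mathcal L_ch+\zeta A_ce\quad\text{is an isomorphism}\quad \ker(\psi A_c)\times\mathbb R\to\mathcal Z.\tag{18}$$
Define
$$z=\psi A_c(W-W_c),\qquad a=\psi(\partial_\theta\mathcal F),\qquad b=\tfrac12\psi(D_W^2\mathcal F[e,e]).$$

By (18) and the implicit function theorem, the zero eigenvalue continues to a real solution of $\mathcal L_\theta e_\theta=\lambda Ae_\theta$, smooth in $(W,\theta)$. Its $J$ component vanishes. By (11) and (12), its displacement $X_\theta$ satisfies
$$\lambda^2\mathcal I(X_\theta,Y)-\lambda\mathcal D_\lambda(X_\theta,Y)+\mathcal V(X_\theta,Y)=0.\tag{19}$$
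Here $\mathcal D_\lambda$ is $\mathcal D$ with $\eta$ replaced by $\eta N/(N-\lambda\tau)$. Choose $Y$ to be the fundamental mode at $\theta$. This gives $\omega^2=\lambda(\gamma+o(1))$. With $\sigma=(\theta_c-\theta)^{1/2}$, hypothesis (15) becomes
$$\lambda=(c+o(1))\,\sigma,\qquad c=\sqrt\Omega/\gamma.$$

Solving $\mathcal L_\theta h+\zeta Ae_\theta=f$ as in (18), we obtain $\mathcal L_\theta^{-1}f=h+\zeta e_\theta/\lambda$. Hence $\partial_\theta W_0=(ae+o(1))/\lambda$, and integration gives
$$W_0-W_c=-(2a/c)\,\sigma e+o(\sigma).$$
First-order perturbation of the eigenvalue gives $\lambda=-2bz+o(\sigma)$. Comparing the two expressions for $\lambda$,
$$ab=\frac{c^2}4=\frac{\Omega}{4\gamma^2}>0.\tag{20}$$
We choose the sign of $e$ so that $a,b>0$.

Since $a\ne0$, the zeros of $\mathcal F$ at $\varepsilon=0$ form locally a smooth curve, with $\theta_c-\theta=(b/a)z^2+O(z^3)$. Consequently $W_0$ and $\sigma\mathcal L_\theta^{-1}$ are smooth in $\sigma$, and
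$$W_0=W_c-\sqrt{a/b}\,\sigma e+O(\sigma^2),\qquad \xi=-\sqrt{a/b}\,N\varphi.\tag{21}$$

### C. The expansion protocol

Insert $W^{\rm out}=\sum_{j\le L}\varepsilon^jW_j$ in $\varepsilon AW_\theta=\mathcal F$. At order $\varepsilon^j$, one finds $\mathcal L_\theta W_j$ equal to an expression in the earlier coefficients. For example,
$$\mathcal L_\theta W_1=\partial_\varepsilon\mathcal F-A\,\partial_\theta W_0.$$
All the $W_j$ with $j\ge1$ vanish for $\theta\le0$. Under the hypothesis of Theorem 1, the residual is $O(\varepsilon^{L+1})$ with all its derivatives.

Near the fold, $W_j$ is $\sigma^{1-3j}$ times a smooth function of $\sigma$. To see this by induction, note that each $\theta$ derivative costs $\sigma^{-2}$. The terms in the equation for $W_j$ then have order at least $\sigma^{2-3j}$, whether they contain a $\theta$ derivative, two or more earlier coefficients, or an explicit $\varepsilon$. Inversion costs one more power of $\sigma$.

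For $\sigma\ge\varepsilon^{3/10}$ it follows that
$$W^{\rm out}-W_0=O(\varepsilon/\sigma^2),\qquad \text{residual}=O\big(\sigma^2(\varepsilon/\sigma^3)^{L+1}\big)=O(\varepsilon^{L/10}).\tag{22}$$
Each time derivative improves these bounds by the factor $\varepsilon/\sigma^2$.

### D. The amplitude equation

Near the fold, put $\vartheta=\theta-\theta_c$. We look for
$$W=\Phi=W_c+ze+\Psi(z,\vartheta,\varepsilon),\qquad z_t=G(z,\vartheta,\varepsilon),\qquad \psi A_c\Psi=0.$$
Equation (10) becomes
$$\mathcal L_c\Psi+GA_ce=\mathcal F(\Phi)+\mathcal L_c\Psi-(A(\Phi)-A_c)eG-A(\Phi)(\Psi_zG+\varepsilon\Psi_\vartheta).$$
Give $z,\vartheta,\varepsilon$ the weights $1,2,3$, and let $\Psi$ and $G$ start at weight two. The part of weight $j$ on the right involves only parts of $\Psi$ and $G$ of lower weight. Hence (18) determines both to any order. Truncation at weight $L$ gives polynomials whose residual has weight at least $L+1$, and
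$$z_t=a\vartheta+bz^2+O\big(|z|^3+|\vartheta|^{3/2}+\varepsilon\big).\tag{23}$$

By (20), $t_*=(ab\varepsilon)^{-1/3}$. The function
$$Z(u)=\frac1{bt_*}\frac{\mathrm{Ai}'(-u/t_*)}{\mathrm{Ai}(-u/t_*)}$$
solves $Z'=a\varepsilon u+bZ^2$. It increases from $-\infty$ to $+\infty$ on $u<y_0t_*$. Put $\kappa=|Z|+\varepsilon^{1/3}$. The Airy asymptotics give $\varepsilon|u|\le C\kappa^2$, together with
$$Z'\asymp\varepsilon/\kappa\quad(u\le0),\qquad Z'\asymp\kappa^2\quad(u\ge-Ct_*),$$
$$Z=-\sqrt{a\varepsilon|u|/b}+O(1/|u|)\quad(u\le-t_*/2).$$

Write the solution of (23) as $z=Z(u)$ with $u=t-t_c+\Delta(t)$. We choose the solution with $\Delta=0$ when $\sigma=3\varepsilon^{3/10}$. We stop at the time $t_e$ when $z=\delta_0$, a small constant. As long as $\varepsilon|\Delta|\le\kappa^2$,
$$\Delta_t=\frac{O(\kappa^3)-a\varepsilon\Delta}{Z'}.\tag{24}$$

Consider the barrier $\varepsilon|\Delta|=C_1\kappa^3$ for $u\le0$, with $C_1$ large. Below it, $\Delta_t=O(\kappa^4/\varepsilon)=O(\varepsilon^{1/5})$. On it, $\varepsilon|\Delta|$ decreases at a rate at least $c_1C_1\kappa^4$, whereas the barrier decreases at a rate at most $CC_1\varepsilon\kappa$. It therefore cannot be crossed before $u=-C_2t_*$, for a suitable constant $C_2$. At that time $\Delta=O(1)$.

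Afterwards (24) gives $|\Delta|_t\le C\kappa$, and $\int\kappa\,dt\le C\int dZ/\kappa$. We conclude that
$$\varepsilon|\Delta|\le C\kappa^3\quad\text{throughout},\qquad |\Delta|\le C+C\ln(\kappa/\varepsilon^{1/3})\quad(u\ge-C_2t_*).\tag{25}$$
For small $\delta_0$, these bounds improve the assumption $\varepsilon|\Delta|\le\kappa^2$ and keep $\Delta_t$ small. They therefore hold up to $t_e$, and $z$ is increasing.

### E. Joining the two descriptions

On $\varepsilon^{3/10}\le\sigma\le3\varepsilon^{3/10}$, write $f=O_*(\varepsilon^l)$ if $\partial_t^if=O(\varepsilon^{l+2i/5})$ for every $i$. Define
$$z^{\rm out}=\psi A_c(W^{\rm out}-W_c),\qquad h=W^{\rm out}-\Phi(z^{\rm out}),\qquad \zeta=z^{\rm out}_t-G(z^{\rm out}).$$
Then $\psi A_ch=0$ and $(h,\zeta)=O_*(1)$. Subtracting the two approximate equations gives
$$\mathcal L_ch+\zeta A_ce=-Ah_t+O_*(\varepsilon^{3/10})(h,\zeta)+O_*(\varepsilon^{L/10}).$$
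Each application of (18) gains a factor $\varepsilon^{3/10}$, until $(h,\zeta)=O_*(\varepsilon^{L/10})$.

Both $z$ and $z^{\rm out}$ equal $-\sqrt{a/b}\,\sigma(1+o(1))$ here, so $G_z\le-c_1\sigma$ between them. By the time $\sigma=2\varepsilon^{3/10}$, their initial difference has been damped by a factor $\exp(-c_2\varepsilon^{-1/10})$. On $\varepsilon^{3/10}\le\sigma\le2\varepsilon^{3/10}$ we thus have $z-z^{\rm out}=O(\varepsilon^{(L-3)/10})$. Differentiating the equation gives the same bound for the time derivatives. We join $W^{\rm out}$ to $\Phi(z)$ on this interval with a smooth cutoff, and call the result $W^a$.

To record its properties, put $d=\varepsilon^{1/10}+\max(z,0)$, with $d=\varepsilon^{1/10}$ before $z$ is defined. Also put
$$(\bar\theta,\varrho)=\begin{cases}(\varepsilon t,\ (t_c-t)^{-1}),&t\le t_c-t_*,\\ (\theta_c,\ \kappa),&t>t_c-t_*.\end{cases}$$
In the setting of Theorem 1, take instead $W^a=W^{\rm out}$, $t_e=\theta_1/\varepsilon$, $d=\varepsilon^{1/10}$, $\bar\theta=\varepsilon t$ and $\varrho=\varepsilon$. In both cases $d$ is nondecreasing, and
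$$|A(W^a)W^a_t-\mathcal F(W^a)|_6\le Cd^{L-3},\tag{26}$$
$$\|W^a-W_0(\bar\theta)\|_{C^8}+\sum_{i=1}^7\|\partial_t^iW^a\|_{C^8}+|\varepsilon t-\bar\theta|+\varepsilon\le C_0\varrho,\tag{27}$$
$$\int_t^{t_e}\varrho\,dt'\le C_0\ln\frac1{d(t)},\qquad \int_0^{t_e}d^{10}\,dt\le C.\tag{28}$$

Only (27) and (28) near the fold need further comment. For $t\le t_c-t_*$, equations (21) and (25) and the asymptotics of $Z$ give $\Phi(z)-W_0=O(\varepsilon/\sigma^2+\sigma^2)$. Where $\Phi$ is used, $\sigma^2\le C\varepsilon/\sigma^2=C\varrho$. The time derivatives of $\Phi(z)$ are $O(\kappa^2)$. For later times, $\Phi-W_c=O(\kappa)$ and $dt\le C\,dz/\kappa^2$, which gives both integrals.

The constant $C_0$ is independent of $L$. Indeed, increasing $L$ changes only higher-order terms, and we choose $\delta_0$ and $\varepsilon$ after $L$. The other constants may depend on $L$, but not on $\delta_0$ or $\varepsilon$.

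## IV. FROM THE APPROXIMATION TO THE EXACT SOLUTION

### A. The linear estimate

Let $\mathcal C$ be the derivative at $W^a$ of $W\mapsto F(W)-A(W)W^a_t$. Consider
$$Ah_t+\mathcal Sh-\mathcal Ch=f,\qquad A=A(W^a)+\hat A.\tag{29}$$
Here $\hat A$ is smooth and diagonal, $f$ is smooth and vanishes for $t\le0$, and $f_3(t,0)=0$.

**Lemma 3.** *There is a number $j_0$, independent of $L$, with the following property. Let $k\in\{5,6\}$ and $M\ge j_0$. Suppose that $|\hat A|_6\le Cd^{j_0+1}$ and $|f|_k\le d^M$. Then (29) has a smooth admissible solution vanishing for $t\le0$, and $|h|_k\le Cd^{M-j_0}$.*

*Proof.* We derive the estimate first and treat existence last. Set
$$\Xi=|f|_k+|\hat A|_6|h|_k,\qquad e_j=\sum_{i+l\le k,\ l\le j}\|\partial_t^i\partial_x^lh\|.$$
Call a quantity *controlled* if $\Xi\le d^M$ on $[0,t_e]$ implies that it is $O(d^{M-j})$, with $j$ independent of $L$ and of the large exponent $M$. By (28) and the monotonicity of $d$,
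$$y_t\le C\varrho\,y+(\text{controlled}),\quad y(0)=0\quad\Longrightarrow\quad y\text{ is controlled},\tag{30}$$
provided this $C$ is independent of $L$. That will be so in both applications.

A bar will denote evaluation at $W_0(\bar\theta)$ with $\varepsilon=0$, so that $\bar{\mathcal C}=D_WF$ there. By Lemma 2 and (27), $h^{(i)}=\partial_t^ih$ satisfies
$$Ah^{(i)}_t+(\mathcal S-\bar{\mathcal C})h^{(i)}=f^{(i)},\qquad \|f^{(i)}\|_{\mathsf H^l}\le C(\varrho e_l+\Xi)\quad(i+l\le k).\tag{31}$$

*Step 1: time derivatives.* For the fluid components, the energy (13) can be written as
$$\mathcal E=\langle\chi r^2h,\bar Ah\rangle-\int vX^2d\mathsf v,\qquad X=-R^{-2}\int_0^xR^2(\bar Ah)_2\,dy.$$
It is coercive away from the fold. At the fold it is nonnegative, with kernel spanned by $e$. Near the fold we supplement it with
$$\ell(h)=\mathcal I(U-\lambda X,X_\theta)+\mathcal D_\lambda(X,X_\theta)+\int\frac{\chi\tau\Pi\operatorname{sh}X_\theta}{N-\lambda\tau}\,d\mathsf v.$$
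Equations (11), (12) and (19) give $\ell_t=-\lambda\ell$ along the frozen linear flow, and $\lambda\ge0$.

At the fold, $\ell(e)=\mathcal D(\varphi)>0$. Since $\mathcal E$ is a compact perturbation of a coercive form, $\mathcal E+\ell^2$ is coercive there, and hence uniformly nearby. Exchanging the order of integration shows that $\ell=\langle\psi_\theta,\bar Ah\rangle$ with $\psi_\theta$ smooth in $x$.

Now replace $\bar A$ by $A$ in these formulas for $\mathcal E$, $X$ and $\ell$. Coercivity persists. On differentiating along (31), the terms containing $\mathcal S$ are exactly those of the frozen calculation. The background coefficients vary at a rate at most $C\varepsilon/\sigma\le C\varrho$. Therefore, for each $h^{(i)}$,
$$\frac d{dt}(\mathcal E+\ell^2)^{1/2}\le C\big(\|J^{(i)}\|+\varrho e_0+\Xi\big).$$

The radiation has its own damping. We have $(\bar{\mathcal C}h)_4=-8\pi RBwJ/\Gamma$ and
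$$\langle J,J_x+2J/x\rangle=\tfrac12J(1)^2+\int_0^1xJ^2dx\ge\|J\|^2.$$
Adding a large multiple of $\langle J,\alpha_4J\rangle^{1/2}$ therefore absorbs the term $\|J^{(i)}\|$. Sum over $i\le k$ and apply (30). The functional changes discontinuously at most twice: when $\ell$ is introduced, and when $\bar\theta$ jumps. Each change costs a bounded factor. Thus $e_0$ is controlled.

*Step 2: radial derivatives.* Fix $i+j+1\le k$, drop the superscript $(i)$, and write $h=(U,\hat p,\Pi,J)$. Put $\Lambda=\Pi_x+3\Pi/x$. The first, second and fourth equations in (31), with the averaging operators, give
$$\|\hat p_x+\Lambda\|_{\mathsf H^j}+\|U\|_{\mathsf H^{j+1}}+\|J\|_{\mathsf H^{j+1}}\le C(e_j+\Xi).$$
The missing combination is $Y=\alpha_3\Lambda-\alpha_2\hat p_x$, for which
$$(\alpha_2+\alpha_3)\Lambda=Y+\alpha_2(\hat p_x+\Lambda).$$
Consequently $e_{j+1}\le C(e_j+y_j+\Xi)$, where $y_j=\sum_{i\le k-j-1}\|\partial_x^jY^{(i)}\|$.

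Apply $\partial_x+3/x$ to the third equation and subtract $\partial_x$ of the second. The terms $\mathcal Sh$ cancel, because
$$(\partial_x+3/x)(\partial_x-1/x)=\partial_x(\partial_x+2/x).$$
The components $(\bar{\mathcal C}h)_2$ and $(\bar{\mathcal C}h)_3$ are smooth multiples of $U$ and $J$, except for the term $-c_3\Pi$ in the latter. Here $c_3=3R_x/(4\eta)>0$. Therefore
$$Y_t+\frac{c_3}{\alpha_2^a+\alpha_3^a}Y=\mathcal R,\qquad \|\mathcal R\|_{\mathsf H^j}\le C(e_j+\varrho e_{j+1}+\Xi),\tag{32}$$
where $\alpha_i^a=\alpha_i(W^a)$. Apply $\partial_x^j$ and discard the damping term, which has the favourable sign. The commutators are bounded by $C(e_j+\Xi)$. We obtain
$$(y_j)_t\le C\varrho\,y_j+C(e_j+\Xi).$$
By (30) and induction on $j$, the norm $|h|_k$ is controlled. Let $j_0$ be the total loss of powers of $d$.

For fixed $\varepsilon$, the number $\mathsf N=\sup d^{j_0-M}|h|_k$ is finite. The hypotheses give $\Xi\le d^M(1+C\mathsf N\max d)$. Hence $\mathsf N\le C(1+\mathsf N\max d)$, and the last term is absorbed when $\max d$ is small.

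*Step 3: existence.* The map $U\mapsto(U_x+2U/x,\ U_x-U/x)$ is closed on $\mathsf H^1$. The fluid block of $\mathcal S$ is formed from this map and minus its adjoint, whose boundary condition is $P(1)=0$. That block is thus skew-adjoint. The radiation block is accretive and has the bounded inverse $f\mapsto x[f]_2$. Hence $\mathcal S$ is maximal accretive.

We use the following case of Kato's theorem [20]. Suppose that $\mathcal S$ is maximal accretive and that $A(t)$ is bounded, self-adjoint, uniformly positive and smooth in $t$. If $f$ is smooth in $t$ and vanishes in the past, then $Ah_t+\mathcal Sh=f$ has a unique solution vanishing in the past. That solution is smooth in $t$ with values in the domain of $\mathcal S$.

For this solution, the identities of Step 2, with $\mathcal C=0$, hold in distributions on $0<x<1$. The equation for $Y$ is an ordinary differential equation in $t$, so induction on $j$ gives smoothness in $x$. The homogeneous solutions $x^{-2}$ and $x^{-3}$ have infinite norm. Hence $U,\Pi,J$ are given by the averaging formulas and vanish at the centre. The same identities give $|h|_l(t)\le C_{l,\varepsilon}\int_0^t|f|_l\,dt'$ for every $l$. The bounded term $\mathcal Ch$ can then be included by successive approximation. ∎

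### B. Proof of the theorems

Setting $W=W^a+h$ turns (10) into
$$A(W^a+h)h_t+\mathcal Sh-\mathcal Ch=f^a+\mathcal Q(h).$$
Here $-f^a$ is the residual in (26), and $\mathcal Q$ is the Taylor remainder of $F(W)-A(W)W_t^a$. Lemma 2 gives
$$|\mathcal Q(h)|_6\le C|h|_6^2,\qquad |\mathcal Q(h)-\mathcal Q(\tilde h)|_5\le C(|h|_6+|\tilde h|_6)\,|h-\tilde h|_5.$$

Choose $M\ge j_0+7$, then $L\ge2M+3$, and then $\delta_0$ and $\varepsilon$ small. Starting from $h^0=0$, solve
$$A(W^a+h^i)h_t^{i+1}+\mathcal Sh^{i+1}-\mathcal Ch^{i+1}=f^a+\mathcal Q(h^i).$$
If $|h^i|_6\le d^M$, Lemma 3 gives $|h^{i+1}|_6\le Cd^{2M-j_0}\le d^M$.

The difference $h^{i+1}-h^i$ solves (29) with a source whose $|\cdot|_5$ norm is at most $Cd^M|h^i-h^{i-1}|_5$. By Lemma 3, the iteration contracts in the norm $\sup d^{-M}|\cdot|_5$. Its limit is a $C^3$ solution, with
$$|W-W^a|_5\le d^M.\tag{33}$$

The difference $h$ of two $C^3$ solutions satisfies $\|Ah_t+\mathcal Sh\|\le C\|h\|$ by Lemma 2, while they remain close. Accretivity and Gronwall's inequality give uniqueness. Lemma 1 supplies the full Einstein equations.

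In Theorem 1 we have $d=\varepsilon^{1/10}$, and $M$ is arbitrarily large. Thus (33) proves the expansion to every order. The two first-order formulas follow from (3) and (7).

In Theorem 2, equations (21) and (33) give, near the fold,
$$R=R_c-\sqrt{b/a}\;\xi\,Z(t-t_c+\Delta)+O(\kappa^2+d^M).$$
On the ranges of $y$ in (17), we have $\Delta=O(1)$, $Z'=O(\varepsilon^{2/3})$ and $\kappa^2+d^M=O(\varepsilon^{2/3})$. Since $(ab)^{-1/2}t_*^{-1}=(\varepsilon t_*)^{1/2}$, this proves (17).

If $\delta$ is small compared with $\delta_0$, the surface reaches $R_c(1)-\delta\xi(1)$ before $t_e$, at a time when $Z\asymp\delta$. At that time
$$y_0t_*-u=\int_Z^\infty\frac{dZ}{Z'}=O(1/\delta).$$
Finally, $\Delta=O(|\ln\varepsilon|)$ by (25). This proves (16). ∎

## V. EXAMPLE: A SCHWARZSCHILD-LIKE MODEL

We check that the hypotheses can be met, using one of the seed solutions of [3]. Take a Schwarzschild interior solution with constant density $\rho_*$, pressure $p_*(x)$ and constant baryon density $n_*$. With $u=n/n_*-1$ and $T_*>0$, define near $u=s=0$
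$$\rho=\rho_*+(\rho_*+p_*)u+\tfrac12Ku^2+\tfrac16k_1u^3+s\,(nT_*+k_2u).$$
At $u=s=0$, this reproduces the seed, with temperature $T_*$ and modulus $K$.

Since $v>0$, the eigenvalue $\omega^2$ is negative for small $K$ and positive for large $K$. Choose $K$ so that $\omega^2=0$. The form of $\mathcal V$ shows that $K/\rho_*$ is at most of the order of the compactness. A small compactness and a small $\eta/(\tau\rho_*)$ therefore ensure causality. For $\varphi>0$, the equation $(\chi NK\operatorname{div}\varphi)'=-v\varphi$ and the surface condition give $\operatorname{div}\varphi>0$ in the interior.

Let $S_0=-\vartheta$ near $\theta_c$. To the order that enters $a$ and $b$, the constants $k_1$ and $k_2$ leave $\rho$ unchanged at fixed $n$. They add the pressure $p_1=\frac12k_1u^2+k_2s$.

At fixed $p$, this amounts to a displacement $X$ with $KN\operatorname{div}X=p_1$. By (11) and (12), its contribution to $\psi(\mathcal F)$ is a fixed nonzero multiple of
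$$\int vX\varphi\,d\mathsf v=\int\chi\,p_1\operatorname{div}\varphi\,d\mathsf v.$$
Thus $b$ is affine in $k_1$, with slope proportional to $\int\chi N^2(\operatorname{div}\varphi)^3d\mathsf v>0$. Likewise $a$ is affine in $k_2$, with slope proportional to $\int\chi\operatorname{div}\varphi\,d\mathsf v>0$. We can therefore make $a,b>0$, with $e$ an inward displacement.

The implicit function theorem, applied to static fields, gives the branch (21). On it, $\lambda=2\sqrt{ab}\,\sigma+O(\sigma^2)$ and $\omega^2=\lambda(\gamma+o(1))$, so (15) holds. Start at a nearby point of this branch and switch the cooling on smoothly. The resulting sphere contracts, passes the turning point and begins to collapse according to (16), with positive viscosity everywhere.

## VI. CONCLUSIONS

The radiating viscous sphere of [3] has exact Israel–Stewart counterparts over the whole cooling time. The equation of state and the transport coefficients are fixed in advance. The radial profiles, which the PQSA postulates, are here computed order by order with error bounds.

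In this regime the equilibria alone decide whether the runaway is inward or outward, and the viscosity decides when it occurs. To leading order the delay is
$$t_\delta-t_c\simeq2.338\left(\frac{4\gamma^2}{|d\omega^4/dt|}\right)^{1/3}.$$
It is independent of the relaxation time and of the small threshold $\delta$. It scales as $\eta^{2/3}$ when the viscosity is multiplied by a constant.

The results assume a liquid surface and the emission law (9). They concern the limit $\varepsilon\to0$ at fixed viscosity, in which $\gamma t_*\gg1$. For much weaker damping one expects the inertial Painlevé regime of [13], which is not proved here. The solution is followed to a small displacement that is independent of $\varepsilon$, and we make no claim about the later formation of a horizon.
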